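\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\GKdim}{GK.dim}

\begin{document}

\title[Quantum symplectic and Euclidean spaces]
{The Invariant Primes of Multiparameter Quantum Symplectic and
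Euclidean Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Horton's theorem that the torus-invariant prime
ideals of multiparameter quantum symplectic and Euclidean spaces are exactly
the ideals generated by admissible sets. The proof shows that one explicit
family of monomials is linearly independent modulo an invariant prime, and so
it also yields a basis of every invariant prime factor. We then recover the
description of the primitive ideals, normal separation and catenarity.
\end{abstract}

\maketitle

\section*{Introduction}

The algebras $K_n$ of Horton \cite{Hor} form a single family containing quantum
symplectic space, quantum Euclidean $2n$-space, quantum Heisenberg space and the
graded quantized Weyl algebras. A torus $H$ acts on $K_n$, and by the
stratification theory of Goodearl and Letzter \cite{GLet,BG}, the prime and
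primitive spectra are governed by the $H$-prime ideals. The main theorem of
\cite{Hor} (Theorems 2.8 and 3.8 there) puts these ideals in bijection with the
admissible sets and shows that they are completely prime. Special cases had been
studied by Oh \cite{Oh95,Oh97}, by Oh and Park \cite{OP}, and by
G\'omez-Torrecillas and El Kaoutit \cite{GK}.

The proof in \cite{Hor} consists of two inductions on $n$, each split into five
cases, and it rests on five lemmas about skew polynomial rings and their
localizations. Oh's Poisson analogue \cite{OhP} follows the same plan. General
results on iterated skew polynomial rings give finiteness and complete primeness
of the $H$-primes \cite[Proposition 4.2]{GLet}, but do not supply generators.
Nowlin \cite{Now} used deleting derivations to identify the poset of $H$-primes
with a Bruhat interval.

The proof below works with monomials in the generators $x_i,y_i$ and the normal
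elements $\Om_i$. Given an $H$-prime $P$, let $T$ be the set of those $x_i$,
$y_i$, $\Om_i$ that lie in $P$. The monomials that avoid $T$, and that never
contain both $x_i$ and $y_i$, span $K_n/\la T\ra$. We show that they are linearly
independent modulo $P$, which forces $P=\la T\ra$. Indeed, skew commutators with
the generators first shorten a dependence relation to a single monomial, and then
turn that monomial into a product of normal elements, which cannot lie in $P$.
One explicit map to a quantum torus shows that every admissible set occurs, and
gives complete primeness. The argument needs no induction on $n$, no localization
of $K_n$, no chain condition, and no basis of $K_n$ known in advance. It is
contained in Sections 1--3, and the only outside fact it uses is that a quantum
torus is a domain with a basis of Laurent monomials. Section 4 collects the usual
consequences, and Section 5 illustrates the method.

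Several ingredients are borrowed. Admissible sets are due to Oh \cite{Oh95}.
Lemmas \ref{rules} and \ref{adm} and the sets $N_T$ are essentially in
\cite{Hor}, and the lemmas are proved again here. Our monomials are modelled on
the normal form in Bavula's generalized Weyl algebras \cite{Bav}; a different
monomial basis, for the Poisson factors, appears in \cite[Lemma 2.6]{OhP}.
Passing to a quantum torus by solving for $x_i$ is a device used by Akhavizadegan
and Jordan \cite{AJ} for quantized Weyl algebras. Taking a shortest relation is
the classical argument for the independence of characters, and lowering a power
of $x_i$ by a skew commutator occurs in \cite[Lemma 3.4]{Hor}. What we add is
Proposition \ref{key}, which applies these last two ideas to all indices at once
and replaces the inductions.

Throughout, $\kk$ is a field of any characteristic, not necessarily algebraically
closed. Algebras have an identity, ideals are two-sided, and $\la X\ra$ is the
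ideal generated by $X$.

\section{The algebra $K_n$}

This section sets out the commutation rules in $K_n$ and the spanning set that we
will use.

\begin{definition}\label{def}
Fix $p_i,q_i,\gamma_{ij}\in\kk^\times$ for $1\le i,j\le n$, with $\gamma_{ii}=1$
and $\gamma_{ij}\gamma_{ji}=1$. As in \cite{Hor}, we assume that \emph{no
$q_i/p_i$ is a root of unity}. In particular $p_i\ne q_i$, and $\kk$ is infinite.
The $\kk$-algebra $K_n$ has generators $x_1,y_1,\dots,x_n,y_n$ and relations
\begin{align*}
y_iy_j&=\gamma_{ij}\,y_jy_i &&(\text{all } i,j),\\
x_iy_j&=p_j\gamma_{ji}\,y_jx_i &&(i<j),\\
x_iy_j&=q_j\gamma_{ji}\,y_jx_i &&(i>j),\\
x_ix_j&=q_ip_j^{-1}\gamma_{ij}\,x_jx_i &&(i<j),\\
x_iy_i&=q_i\,y_ix_i+\Om_{i-1} &&(\text{all } i),
\end{align*}
where $\Om_0=0$ and $\Om_j=\sum_{\ell\le j}(q_\ell-p_\ell)y_\ell x_\ell$.
\end{definition}

For instance, $p_i=1$, $q_i=q^{-2}$ and $\gamma_{ij}=q$ $(i<j)$ give quantum
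symplectic space, while $p_i=q^{-2}$, $q_i=1$ and $\gamma_{ij}=q^{-1}$ $(i<j)$
give quantum Euclidean $2n$-space.

\begin{definition}
The torus
\[
H=\{h\in(\kk^\times)^{2n}\mid h_1h_2=h_3h_4=\dots=h_{2n-1}h_{2n}\}
\]
acts on $K_n$ by the automorphisms $h(x_i)=h_{2i-1}x_i$, $h(y_i)=h_{2i}y_i$. Thus
$h(\Om_j)=h_1h_2\Om_j$. We call $u$ an \emph{$H$-eigenvector} if $h(u)\in\kk u$
for all $h\in H$. A proper $H$-stable ideal $P$ is \emph{$H$-prime} if it contains
a product of two $H$-stable ideals only when it contains one of them. A nonzero
algebra with an $H$-action is \emph{$H$-simple} if it has no proper nonzero
$H$-stable ideal.
\end{definition}

Put $\lambda_{ij}=p_i$ for $j<i$, and $\lambda_{ij}=q_i$ for $j\ge i$.

\begin{lemma}\label{rules}
The following hold in $K_n$.
\begin{enumerate}
\item[(a)] $x_iy_i-q_iy_ix_i=\Om_{i-1}$ and $x_iy_i-p_iy_ix_i=\Om_i$.
Equivalently,
\[
(q_i-p_i)\,y_ix_i=\Om_i-\Om_{i-1},\qquad
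(q_i-p_i)\,x_iy_i=q_i\Om_i-p_i\Om_{i-1}.
\]
\item[(b)] $x_i\Om_j=\lambda_{ij}\Om_jx_i$ and $\Om_jy_i=\lambda_{ij}y_i\Om_j$.
The $\Om_j$ commute with each other.
\item[(c)] For $r\ge1$, with $c_r=(q_i^r-p_i^r)/(q_i-p_i)\ne0$,
\[
x_i^ry_i-q_i^ry_ix_i^r=c_r\,\Om_{i-1}x_i^{r-1},\qquad
x_iy_i^r-q_i^ry_i^rx_i=c_r\,y_i^{r-1}\Om_{i-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the last relation. For $\ell\ne i$, the first four relations
give
\[
x_i(y_\ell x_\ell)=\lambda_{i\ell}(y_\ell x_\ell)x_i,\qquad
(y_\ell x_\ell)y_i=\lambda_{i\ell}\,y_i(y_\ell x_\ell).
\]
Summing over $\ell\le j$ proves the formulas in (b) for $j<i$. Then, by (a),
\begin{align*}
x_i\Om_i&=(q_i-p_i)x_iy_ix_i+x_i\Om_{i-1}
 =(q_i\Om_i-p_i\Om_{i-1})x_i+p_i\Om_{i-1}x_i=q_i\Om_ix_i,\\
\Om_iy_i&=(q_i-p_i)y_ix_iy_i+\Om_{i-1}y_i
 =y_i(q_i\Om_i-p_i\Om_{i-1})+p_iy_i\Om_{i-1}=q_iy_i\Om_i.
\end{align*}
Adding the terms with $i<\ell\le j$ covers $j>i$. It follows that $\Om_j$ commutes
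with every $y_ix_i$, hence with every $\Om_i$. Both formulas in (c) follow by
induction on $r$ from (a), (b) and $c_{r+1}=q_i^r+p_ic_r$.
\end{proof}

Let $\PP_n=\{x_i,y_i,\Om_i\mid 1\le i\le n\}$. We regard its members as $3n$
\emph{letters}, and write $I\cap\PP_n$ for the set of letters that lie in an ideal
$I$. Say that $u$ and $v$ \emph{skew-commute} if $uv=\mu vu$ for some
$\mu\in\kk^\times$. By the relations and Lemma \ref{rules}(b), any two letters
skew-commute, with the possible exception of the pairs $\{x_i,y_i\}$.

\begin{definition}
A \emph{reduced monomial} is a word
\[
\Om^av_m=\Om_1^{a_1}\cdots\Om_n^{a_n}\,z_1^{|m_1|}\cdots z_n^{|m_n|}
\qquad(a\in\mathbb Z_{\ge0}^n,\ m\in\mathbb Z^n),
\]
where $z_i=x_i$ if $m_i\ge0$ and $z_i=y_i$ if $m_i<0$. It \emph{avoids} a set
$T\subseteq\PP_n$ if none of its letters is in $T$. We write
$|a|=a_1+\dots+a_n$.
\end{definition}

If a product of letters does not involve both $x_i$ and $y_i$ for any $i$, then
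reordering it changes it only by a nonzero scalar. In particular, it is a nonzero
scalar multiple of a reduced monomial. We use this without further comment.

\begin{lemma}\label{span}
{\rm(a)} For any $T\subseteq\PP_n$, the reduced monomials avoiding $T$ span
$K_n/\la T\ra$.

{\rm(b)} We have $h(\Om^av_m)=\chi_{a,m}(h)\,\Om^av_m$ for a character
$\chi_{a,m}$ of $H$ which determines $m$ and $|a|$.
\end{lemma}

\begin{proof}
(a) Let $w$ be a reduced monomial. If $y_i$ does not occur in $w$, then $wx_i$ is
a multiple of a reduced monomial. Otherwise $w$ is a multiple of $w'y_i$ with $w'$
reduced, and $wx_i$ is a multiple of $w'(\Om_i-\Om_{i-1})$ by Lemma
\ref{rules}(a). The product $wy_i$ is handled in the same way. So the span of the
reduced monomials is a right ideal containing $1$, and equals $K_n$. Those that do
not avoid $T$ lie in $\la T\ra$.

(b) The coordinates $t=h_1h_2$ and $s_i=h_{2i-1}$ identify $H$ with
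$(\kk^\times)^{n+1}$, and $h_{2i}=t/s_i$. Hence
\[
\chi_{a,m}=t^{\,|a|+\sum_i\max(-m_i,0)}\,s_1^{m_1}\cdots s_n^{m_n}.
\]
Since $\kk$ is infinite, this function determines its exponents.
\end{proof}

\section{Admissible Sets}

Here we show that the sets $P\cap\PP_n$, for $H$-prime ideals $P$, are precisely
the admissible sets. To treat $i=1$ along with the other indices, we agree that
the condition ``$\Om_0\in T$'' is true for every $T\subseteq\PP_n$.

\begin{definition}
A set $T\subseteq\PP_n$ is \emph{admissible} if, for $1\le i\le n$,
\[
(x_i\in T\ \text{ or }\ y_i\in T)\quad\Longleftrightarrow\quad
(\Om_{i-1}\in T\ \text{ and }\ \Om_i\in T).
\]
In that case, $N_T$ is obtained from $\PP_n\setminus T$ by deleting $x_i$ and
$y_i$ for each $i$ such that neither $\Om_{i-1}$ nor $\Om_i$ is in $T$.
\end{definition}

These agree with \cite[Definitions 2.2 and 2.3]{Hor}. Recall that an element $u$
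of a ring $R$ is \emph{normal} if $uR=Ru$.

\begin{observation}\label{normal}
(a) By Lemma \ref{rules}, each $\Om_j$ skew-commutes with all the generators, and
so do $x_i$ and $y_i$ modulo any ideal containing $\Om_{i-1}$ or $\Om_i$. In
particular, the letters of $N_T$ are normal modulo any ideal containing $T$.

(b) Let $P$ be $H$-prime, and let $u,v$ be $H$-eigenvectors with $u$ normal modulo
$P$. If $uv\in P$, then $\la u\ra\la v\ra\subseteq\la uv\ra+P=P$, and so $u\in P$
or $v\in P$.
\end{observation}

\begin{lemma}\label{adm}
If $P$ is an $H$-prime ideal of $K_n$, then $P\cap\PP_n$ is admissible.
\end{lemma}

\begin{proof}
If $x_i$ or $y_i$ is in $P$, then $\Om_{i-1},\Om_i\in P$ by Lemma \ref{rules}(a).
If $\Om_{i-1},\Om_i\in P$, then $y_ix_i\in P$ by the same lemma, and Observation
\ref{normal} puts $y_i$ or $x_i$ in $P$.
\end{proof}

\begin{proposition}\label{exist}
For every admissible set $T$, there is a completely prime, $H$-stable ideal $J$ of
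$K_n$ with $J\cap\PP_n=T$.
\end{proposition}

\begin{proof}
Let $L$ be the quantum torus with invertible generators
$Y_1,\dots,Y_n,Z_1,\dots,Z_n$ and relations
\[
Y_iY_j=\gamma_{ij}Y_jY_i,\qquad Z_jY_i=\lambda_{ij}Y_iZ_j,\qquad Z_iZ_j=Z_jZ_i.
\]
Set $\omega_j=0$ if $\Om_j\in T$ (so $\omega_0=0$), and $\omega_j=Z_j$ otherwise.
Define
\[
(\tilde x_i,\tilde y_i)=
\begin{cases}
\bigl((q_i-p_i)^{-1}Y_i^{-1}(\omega_i-\omega_{i-1}),\ Y_i\bigr)
   &\text{if } y_i\notin T,\\
(Y_i^{-1}Z_i,\ 0)&\text{if } y_i\in T,\ x_i\notin T,\\
(0,\ 0)&\text{if } x_i,y_i\in T.
\end{cases}
\]
We check that these elements satisfy the relations of $K_n$.

In every case $\tilde y_i\in\kk Y_i$, and $\tilde x_i$ is a linear combination of
the elements $U_{ir}=Y_i^{-1}Z_r$ with $r\in\{i-1,i\}$, $r\ge1$. In $L$ we have
\[
U_{ir}Y_j=\lambda_{jr}\gamma_{ji}\,Y_jU_{ir},\qquad
U_{ir}U_{js}=\lambda_{is}\lambda_{jr}^{-1}\gamma_{ij}\,U_{js}U_{ir}.
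\]
For both values of $r$, the scalar $\lambda_{jr}$ is $p_j$ if $i<j$ and is $q_j$
if $i>j$. Likewise $\lambda_{is}=q_i$ if $i<j$ and $s\in\{j-1,j\}$. This gives the
first four relations. Next,
\[
(q_i-p_i)\,\tilde y_i\tilde x_i=\omega_i-\omega_{i-1},\qquad
(q_i-p_i)\,\tilde x_i\tilde y_i=q_i\omega_i-p_i\omega_{i-1}.
\]
For $y_i\notin T$ this is immediate, and for $y_i\in T$ all terms vanish by
admissibility. Therefore
$\sum_{\ell\le j}(q_\ell-p_\ell)\tilde y_\ell\tilde x_\ell=\omega_j$ and
$\tilde x_i\tilde y_i-q_i\tilde y_i\tilde x_i=\omega_{i-1}$, which is the last
relation.

We obtain a homomorphism $\varphi\colon K_n\to L$ sending $x_i,y_i,\Om_i$ to
$\tilde x_i,\tilde y_i,\omega_i$. It kills exactly the letters of $T$. The only
case to check is that of $x_i$ when $y_i\notin T$, and there $\tilde x_i=0$ if and
only if $\Om_{i-1},\Om_i\in T$, that is, if and only if $x_i\in T$. Finally,
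$\varphi$ is $H$-equivariant for the action $h(Y_i)=h_{2i}Y_i$,
$h(Z_j)=h_1h_2Z_j$ on $L$. Since $L$ is a domain, we may take $J=\ker\varphi$.
\end{proof}

\section{$H$-prime ideals and $H$-simple localizations}

The classification rests on the following proposition. By a \emph{nontrivial
combination} of reduced monomials we mean an expression
$\sum_{\nu=1}^d\alpha_\nu w_\nu$ with $d\ge1$, distinct words $w_\nu$, and
$\alpha_\nu\in\kk^\times$. We do not assume that its value in $K_n$ is nonzero.

\begin{proposition}\label{key}
Let $T$ be admissible, and let $I$ be an $H$-stable ideal of $K_n$ containing a
nontrivial combination of reduced monomials that avoid $T$. Then $I$ contains a
(possibly empty) product of letters from $N_T$.
\end{proposition}

\begin{proof}
\emph{Step 1: $I$ contains a single reduced monomial avoiding $T$.}
Choose a nontrivial combination $f=\sum_{\nu=1}^d\alpha_\nu w_\nu\in I$ of reduced
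monomials avoiding $T$, with $d$ minimal, and suppose that $d\ge2$. The characters
$\chi_\nu$ of the $w_\nu$ are all equal, since otherwise $h(f)-\chi_1(h)f$ would
be a shorter nontrivial combination in $I$ for some $h\in H$. By Lemma
\ref{span}(b), the $w_\nu$ all have the same $m$ and the same $|a|$.

Write $w_1=\Om^av_m$ and $w_2=\Om^bv_m$, and let $j$ be the first index with
$a_j\ne b_j$. Since $|a|=|b|$, we have $j<n$; put $i=j+1$. The letter $\Om_j$
occurs in $w_1$ or $w_2$, so $\Om_j\notin T$, and admissibility gives
$x_i,y_i\notin T$. Let $z=x_i$ if $m_i\ge0$, and $z=y_i$ if $m_i<0$. Then the
$w_\nu z$ are nonzero scalar multiples of distinct reduced monomials avoiding $T$.
Moreover, $z$ skew-commutes with $v_m$, and Lemma \ref{rules}(b) gives
\[
z\,\Om^a=\bigl(q_i^{|a|}\,(p_i/q_i)^{a_1+\dots+a_j}\bigr)^{\pm1}\,\Om^a z,
\]
with the sign $+$ for $z=x_i$ and $-$ for $z=y_i$. The same formula applies to
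each $w_\nu$, so $zw_\nu=\mu_\nu w_\nu z$ for scalars $\mu_\nu\in\kk^\times$ with
\[
\mu_1/\mu_2=(p_i/q_i)^{\pm(a_j-b_j)}\ne1 .
\]
Hence
\[
zf-\mu_1fz=\sum_{\nu=2}^d\alpha_\nu(\mu_\nu-\mu_1)\,w_\nu z\in I,
\]
and the coefficient for $\nu=2$ is nonzero. This contradicts the minimality of
$d$.

\smallskip
\emph{Step 2: removing the letters outside $N_T$.}
Among the reduced monomials in $I$ that avoid $T$, choose $w=\Om^av_m$ with
$\sum_i|m_i|$ minimal. Suppose that some letter of $w$ is not in $N_T$. That
letter is $x_i$ or $y_i$ for an index $i$ with $\Om_{i-1}\notin T$; in particular
$i\ge2$. Up to a nonzero scalar, $w$ equals $ux_i^r$ or $uy_i^r$, where $r\ge1$
and $u$ is a reduced monomial involving neither $x_i$ nor $y_i$. As $u$
skew-commutes with both $x_i$ and $y_i$, the ideal $I$ contains, respectively,
\[
u\,(x_i^ry_i-q_i^ry_ix_i^r)=c_r\,u\,\Om_{i-1}x_i^{r-1}
\qquad\text{or}\qquad
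u\,(x_iy_i^r-q_i^ry_i^rx_i)=c_r\,u\,y_i^{r-1}\Om_{i-1},
\]
by Lemma \ref{rules}(c). Since $c_r\ne0$, we have found in $I$ a reduced monomial
that avoids $T$ and has smaller $\sum_i|m_i|$, a contradiction. So all the letters
of $w$ lie in $N_T$.
\end{proof}

We can now prove Horton's theorem, together with a basis for each factor algebra.

\begin{theorem}\label{main}
The maps $T\mapsto\la T\ra$ and $P\mapsto P\cap\PP_n$ are mutually inverse,
inclusion-preserving bijections between the admissible sets and the $H$-prime
ideals of $K_n$. Every $H$-prime ideal is completely prime. For admissible $T$,
the reduced monomials avoiding $T$ form a basis of $K_n/\la T\ra$.
\end{theorem}

\begin{proof}
Let $P$ be $H$-prime. The set $T=P\cap\PP_n$ is admissible by Lemma \ref{adm}. The
letters of $N_T$ lie outside $P$, so by Observation \ref{normal} no product of
them lies in $P$. By Proposition \ref{key}, the reduced monomials avoiding $T$ are
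linearly independent modulo $P$. By Lemma \ref{span}(a), they span $K_n/\la T\ra$.
Hence they form a basis of $K_n/\la T\ra$, and the surjection
$K_n/\la T\ra\to K_n/P$ is injective. Thus $P=\la T\ra$.

Conversely, let $T$ be admissible. The ideal $J$ of Proposition \ref{exist} is
$H$-prime and $J\cap\PP_n=T$, so $J=\la T\ra$ by the previous paragraph. Therefore
$\la T\ra$ is $H$-prime and completely prime, and $\la T\ra\cap\PP_n=T$.
\end{proof}

The $H$-simplicity theorem \cite[Theorem 3.7]{Hor}, from which the classification
was originally deduced, also follows at once. For admissible $T$, let $E_T$ be the
multiplicative set generated by $\kk^\times$ and $N_T$ in the domain
$K_n/\la T\ra$. It is $H$-stable and consists of nonzero normal elements, so it is
a denominator set. Put $K_n^T=(K_n/\la T\ra)[E_T^{-1}]$.

\begin{corollary}\label{simple}
Let $T$ be admissible.
\begin{enumerate}
\item[(a)] The algebra $K_n^T$ is $H$-simple.
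\item[(b)] Every admissible set $S\supsetneq T$ meets $N_T$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{span}(a) and Proposition \ref{key}, every $H$-stable ideal of $K_n$
that properly contains $\la T\ra$ contains a product of letters from $N_T$. For
(a), apply this to the preimage in $K_n$ of a nonzero $H$-stable ideal of $K_n^T$;
the product is a unit of $K_n^T$. For (b), apply it to the completely prime ideal
$\la S\ra$, and use $\la S\ra\cap\PP_n=S$.
\end{proof}

\begin{remark}
Both steps of Proposition \ref{key} use the hypothesis on $q_i/p_i$ only for
$i\ge2$. So if $\kk$ is infinite, the results of this section remain valid when
$q_1/p_1$ is a root of unity other than $1$.
\end{remark}

\section{Primitive Ideals and Catenarity}

For completeness, we derive the structural consequences found in
\cite[Section 4]{Hor}. Nothing in this section is needed for Theorem \ref{main},
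and the passage through stratification theory is the standard one.

\begin{lemma}\label{ore}
The monomials $x_1^{r_1}y_1^{s_1}\cdots x_n^{r_n}y_n^{s_n}$ form a basis of $K_n$.
Consequently $K_n$ is an iterated skew polynomial ring in
$x_1,y_1,\dots,x_n,y_n$, whose automorphisms rescale the variables, and
$\GKdim K_n=2n$.
\end{lemma}

\begin{proof}
Let $B_i$ be the subalgebra generated by $x_1,y_1,\dots,x_i,y_i$, with $B_0=\kk$.
By the relations and Lemma \ref{rules}(c), the space
$\sum_{r,s}B_{i-1}x_i^ry_i^s$ is stable under left multiplication by $B_{i-1}$,
$x_i$ and $y_i$, so it equals $B_i$. Thus the listed monomials span $K_n$.

Grade $K_n$ by giving the generators degree one. Replacing each $x_i^ry_i^s$ by
$\Om_i^sx_i^{r-s}$ if $r\ge s$, and by $\Om_i^ry_i^{s-r}$ if $r<s$, gives a
degree-preserving bijection from the listed monomials to the reduced monomials.
The latter form a basis, by Theorem \ref{main} with $T=\emptyset$. Counting in
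each degree shows that the former do too. The remaining claims follow from this
basis and the relations.
\end{proof}

An iterated skew polynomial ring of this kind, graded with its variables in degree
one, is noetherian, satisfies the Nullstellensatz over $\kk$
\cite[Theorem 9.4.21]{MR}, and is Auslander-regular and Cohen--Macaulay
\cite[Lemma II.9.10]{BG}.

We also quote four general results. Let $A$ be a noetherian algebra over the
infinite field $\kk$. In (i)--(iii), a torus $H$ acts rationally on $A$, meaning
that $A$ is spanned by eigenvectors for rational characters of $H$. The
\emph{stratum} of an $H$-prime $J$ is the set of primes $P$ for which
$(P:H)=\bigcap_{h\in H}h(P)$ equals $J$.
\begin{enumerate}
\item[(i)] If $A$ is $H$-simple, then its centre $Z(A)$ is a Laurent polynomial
ring over a field in at most $\operatorname{rank}H$ variables, and contraction and
extension are inverse bijections between $\spec A$ and $\spec Z(A)$
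\cite[Corollary II.3.9]{BG}.
\item[(ii)] If $A$ satisfies the Nullstellensatz and has finitely many $H$-primes,
then its primitive ideals, its rational primes, its locally closed primes, and the
primes maximal in their strata all coincide \cite[Theorem II.8.4]{BG}.
\item[(iii)] Suppose that for all $H$-primes $I\subsetneq J$, the ideal $J/I$
contains a nonzero normal $H$-eigenvector of $A/I$. Then $\spec A$ is
\emph{normally separated}: for all primes $P\subsetneq Q$, the ideal $Q/P$
contains a nonzero normal element of $A/P$ \cite[Theorem II.9.15]{BG}.
\item[(iv)] If $A$ is affine, Auslander--Gorenstein and Cohen--Macaulay, of finite
Gelfand--Kirillov dimension, and $\spec A$ is normally separated, then $A$ is
catenary and $\height(Q/P)=\GKdim(A/P)-\GKdim(A/Q)$ for all primes $P\subseteq Q$
\cite[Theorem 1.6]{GLen}.
\end{enumerate}

\begin{theorem}
For admissible $T$, let $\spec_TK_n=\{P\in\spec K_n\mid P\cap\PP_n=T\}$.
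\begin{enumerate}
\item[(a)] The sets $\spec_TK_n$ are the strata of $\spec K_n$. Localization and
contraction give an order isomorphism $\spec_TK_n\to\spec Z(K_n^T)$, and
$Z(K_n^T)$ is a Laurent polynomial ring over a field in at most $n+1$ variables.
\item[(b)] The primitive, rational and locally closed primes of $K_n$ coincide.
They correspond under {\rm(a)} to the maximal ideals of the rings $Z(K_n^T)$.
\item[(c)] The spectrum of $K_n$ is normally separated, $K_n$ is catenary, and
\[
\height(Q/P)=\GKdim(K_n/P)-\GKdim(K_n/Q)
\]
for all primes $P\subseteq Q$. In particular, $\height Q+\GKdim(K_n/Q)=2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{span}, $H$ acts rationally on $K_n$, and hence on each $K_n^T$. If
$P$ is prime, then $(P:H)$ is $H$-prime. It contains the same letters as $P$,
because letters are $H$-eigenvectors. So $(P:H)=\la P\cap\PP_n\ra$ by Theorem
\ref{main}, and $\spec_TK_n$ is the stratum of $\la T\ra$.

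By Corollary \ref{simple}(b), this stratum consists of the primes $P$ that contain
$T$ and miss $N_T$. Since the letters of $N_T$ are normal modulo $\la T\ra$, the
second condition says that $P/\la T\ra$ misses $E_T$. Localization therefore
identifies $\spec_TK_n$ with $\spec K_n^T$. Now (a) follows from Corollary
\ref{simple}(a) and (i), and (b) follows from (a) and (ii). Corollary
\ref{simple}(b) also verifies the hypothesis of (iii), and (c) follows from (iii)
and (iv).
\end{proof}

\section{Some Examples}

We end with two illustrations for $n=2$.

\begin{example}
Take $T=\emptyset$, so that $N_T=\{x_1,y_1,\Om_1,\Om_2\}$, and let $I=\la f\ra$
with $f=\Om_1+\Om_2$. This ideal is $H$-stable. The two terms of $f$ have the same
character, so $H$ cannot separate them. Step 1 of Proposition \ref{key} does:
\[
x_2f-q_2fx_2=(p_2-q_2)\,\Om_1x_2 .
\]
Step 2 then trades $x_2$ for $\Om_1$:
\[
(\Om_1x_2)y_2-p_2q_2\,y_2(\Om_1x_2)=\Om_1^2 .
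\]
Thus $\Om_1^2\in I$. On the other hand $\Om_1\notin I$, since the degree two part
of $I$ is $\kk f$. So an $H$-stable ideal need not be spanned by reduced
monomials, although by Theorem \ref{main} every $H$-prime ideal is.
\end{example}

\begin{example}
Take $T=\{\Om_2\}$. Then $K_2/\la\Om_2\ra$ has the basis $\Om_1^av_m$, with
$a\ge0$ and $m\in\mathbb Z^2$. The map of Proposition \ref{exist} embeds this
algebra in a quantum torus by
\[
y_1\mapsto Y_1,\qquad y_2\mapsto Y_2,\qquad
x_1\mapsto\frac{Y_1^{-1}Z_1}{q_1-p_1},\qquad
x_2\mapsto-\frac{Y_2^{-1}Z_1}{q_2-p_2}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AJ} M. Akhavizadegan and D. A. Jordan,
\emph{Prime ideals of quantized Weyl algebras},
Glasgow Math. J. \textbf{38} (1996), 283--297.

\bibitem{Bav} V. V. Bavula,
\emph{Generalized Weyl algebras and their representations},
St. Petersburg Math. J. \textbf{4} (1993), 71--92.

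\bibitem{BG} K. A. Brown and K. R. Goodearl,
\emph{Lectures on Algebraic Quantum Groups},
Birkh\"auser, Basel, 2002.

\bibitem{GK} J. G\'omez-Torrecillas and L. El Kaoutit,
\emph{Prime and primitive ideals of a class of iterated skew polynomial rings},
J. Algebra \textbf{244} (2001), 186--216.

\bibitem{GLen} K. R. Goodearl and T. H. Lenagan,
\emph{Catenarity in quantum algebras},
J. Pure Appl. Algebra \textbf{111} (1996), 123--142.

\bibitem{GLet} K. R. Goodearl and E. S. Letzter,
\emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized
Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem{Hor} K. L. Horton,
\emph{The prime and primitive spectra of multiparameter quantum symplectic and
Euclidean spaces}, Comm. Algebra \textbf{31} (2003); arXiv:math/0111190.
Statement numbers refer to the arXiv version.

\bibitem{MR} J. C. McConnell and J. C. Robson,
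\emph{Noncommutative Noetherian Rings},
Wiley-Interscience, New York, 1987.

\bibitem{Now} C. Nowlin,
\emph{Poset structure of torus-invariant prime spectra of CGL extensions},
arXiv:1203.2684.

\bibitem{Oh95} S.-Q. Oh,
\emph{Primitive ideals of the coordinate ring of quantum symplectic space},
J. Algebra \textbf{174} (1995), 531--552.

\bibitem{Oh97} S.-Q. Oh,
\emph{Catenarity in a class of iterated skew polynomial rings},
Comm. Algebra \textbf{25} (1997), 37--49.

\bibitem{OhP} S.-Q. Oh,
\emph{Poisson structures of multi-parameter symplectic and Euclidean spaces},
arXiv:math/0308047.

\bibitem{OP} S.-Q. Oh and C.-G. Park,
\emph{Primitive ideals in the coordinate ring of quantum Euclidean space},
Bull. Austral. Math. Soc. \textbf{58} (1998), 57--73.

\end{thebibliography}

\end{document}
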